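\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathscr O}}
\def\Sym{\operatorname{Sym}}
\def\ord{\operatorname{ord}}
\def\Supp{\operatorname{Supp}}
\def\Eff{\overline{\operatorname{Eff}}}
\def\NE{\overline{\operatorname{NE}}}
\def\ME{\overline{\operatorname{ME}}}

\title[Subvarieties with ample normal bundle]{An elementary proof of Ottem's theorem on subvarieties with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ottem proved that a pseudoeffective $\RR$-divisor which restricts to a numerically trivial divisor on a subvariety with ample normal bundle has numerical dimension $0$. We derive this from the definition of an ample bundle and B\'ezout's theorem, by transferring sections from the ambient variety to the subvariety without lowering their order of vanishing at a chosen point. We also recover Ottem's results on cones of curves and on divisors disjoint from the subvariety.
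\end{abstract}

\maketitle

A subvariety $Y$ of a projective variety $X$ can control much of the geometry of $X$, even in large codimension, provided that its normal bundle is ample. This theme goes back to Hartshorne \cite{Har68,Har70}. For divisors on $X$ it takes the following form, which settled a question of Peternell \cite{Pet12}.

\begin{theorem}[Ottem \cite{Ott16}]\label{main}
Let $Y\subset X$ be smooth projective varieties over an algebraically closed field of characteristic $0$. Assume that $\dim Y>0$ and that the normal bundle of $Y$ is ample. Then every pseudoeffective $\RR$-divisor $D$ on $X$ with $D|_Y\equiv 0$ has numerical dimension $\nu(D)=0$. If such a divisor is nef, it is numerically trivial.
\end{theorem}

The purpose of this note is to give a simpler proof. It rests on one observation (Lemma \ref{transfer}). Given a point $x\in Y$, there is an integer $q\geq1$ such that any non-zero section of any line bundle $L$ on $X$ produces a non-zero section of $L^{\otimes q}|_Y$ \emph{vanishing at $x$ to at least the same order}. On $Y$ that order is bounded by the degree, so sections of $L$ are determined by Taylor polynomials whose degree depends only on the degree of $L|_Y$.

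Ottem's proof first cuts $Y$ down to a curve. It then filters the sections of $L$ by their order along the curve, shows by Serre duality and Fujita's vanishing theorem on the projectivized normal bundle that the high graded pieces vanish uniformly, and bounds the remaining pieces. The nef case is deduced from Nakayama's characterization of numerical dimension $0$, or by an induction using Fujita's theorem again. Our argument needs no reduction to curves, duality, Fujita vanishing, induction or Zariski decomposition. For the nef case we use only the Hilbert polynomial of an ample divisor and the fact that nef classes are limits of ample ones.

The same estimate yields the other two theorems of \cite{Ott16}.

\begin{theorem}[Ottem]\label{cones}
The class of a smooth curve $C$ with ample normal bundle in a smooth complex projective variety $X$ is an interior point of $\NE(X)$. If moreover $C\cdot \Gamma>0$ for every prime divisor $\Gamma$, it is an interior point of $\ME(X)$, and hence a positive rational combination of classes of strongly movable curves.
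\end{theorem}

\begin{theorem}[Ottem]\label{finite}
For $Y\subset X$ as in Theorem \ref{main}, at most $\rho(X)-1$ prime divisors of $X$ are disjoint from $Y$, where $\rho(X)$ is the Picard number.
\end{theorem}

There are two later approaches to these results. Lau \cite{Lau18} used partially ample divisors to prove a more general theorem, allowing arbitrary singularities, which we do not reprove. Fulger \cite{Ful21} obtained the first part of Theorem \ref{cones} from his theory of Seshadri constants of curve classes. For a curve, our inequality \eqref{order} says that this constant is positive at $x$. The idea of using such positivity, and of comparing it with volumes of divisors, is in \cite{Ful21}; see also McCleerey--Xiao \cite{MX17}. What we contribute is the direct route to the inequality through Lemma \ref{transfer}.

The ingredients of that route have a history too. Leading terms of sections along $Y$ are used in \cite{Har68} and \cite{Ott16}. Peternell, Schneider and Sommese \cite{PSS99} use generically spanned symmetric powers of the normal bundle to compare Kodaira dimensions on $X$ and $Y$. Our additional step is to take spanning sections that vanish at $x$, so that they restore the vanishing lost in passing to the leading term. Bounding $h^0$ by bounding orders of vanishing is a classical device, found for instance in Siegel \cite{Sie55}.

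As in \cite{Ott16}, the subvariety may be a local complete intersection rather than smooth. The proofs below cover this case as written.

\section{Positive subvarieties and divisors}

Varieties are irreducible and reduced, over an algebraically closed field of characteristic $0$. Throughout, $X$ is smooth and projective of dimension $n$, and $H$ is a very ample divisor on it. We write $N^1(X)$ for the space of $\RR$-divisors modulo numerical equivalence and $\Eff(X)\subset N^1(X)$ for the pseudoeffective cone. The closed cones spanned by curves and by movable curves are $\NE(X)$ and $\ME(X)$. By Kleiman's theorem, the nef cone is the closure of the ample cone \cite[Theorem 1.4.23]{Laz04}.

\subsection{Ample normal bundles}
A vector bundle $N$ on a projective variety is \emph{ample} if, for each coherent sheaf $\mathscr F$, the sheaf $\mathscr F\otimes\Sym^qN$ is globally generated for all large $q$. This is Hartshorne's original definition \cite{Har66}; it is equivalent to the ampleness of $\O_{\PP(N)}(1)$ \cite[Theorem 6.1.10]{Laz04}.

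From now on $Y\subset X$ is a local complete intersection subvariety of dimension $d\ge1$, with ideal sheaf $I$ and ample normal bundle $N$. Thus $I^k/I^{k+1}=\Sym^kN^*$. Fix a smooth point $x\in Y$. Applying the definition to the ideal sheaf of $x$ in $Y$, we obtain an integer $q\ge1$ and sections
\begin{equation}\label{xi}
\xi_1,\dots,\xi_l\in H^0(Y,\Sym^qN)\quad\text{which vanish at $x$ and generate $\Sym^qN$ on $Y\setminus\{x\}$.}
\end{equation}
This is our only use of the ampleness of $N$. We measure degrees on $Y$ by the linear form
\[
\delta:N^1(X)\to\RR,\qquad \delta(D)=D\cdot H^{d-1}\cdot Y .
\]

\subsection{Numerical dimension}
We use the same definition as \cite{Ott16}.

\begin{definition}
The \emph{numerical dimension} $\nu(D)$ of a pseudoeffective $\RR$-divisor $D$ is the largest integer $k\ge0$ such that, for some ample divisor $A$,
\[
\limsup_{t\to\infty}\ t^{-k}\,h^0(X,\lfloor tD\rfloor+A)>0 .
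\]
\end{definition}

The definition makes sense because $k=0$ qualifies for every pseudoeffective $D$ \cite[V.1.4]{Nak04}. So $\nu(D)=0$ as soon as $h^0(X,\lfloor tD\rfloor+A)$ is bounded in $t$ for each $A$.

\section{Proof of Theorem \ref{main}}

We write $\ord_x$ for the order of vanishing at $x$ of a section of a vector bundle, computed on $X$ or on $Y$ according to where the section is defined.

\begin{lemma}\label{transfer}
Let $s$ be a non-zero section of a line bundle $L$ on $X$. Then $L^{\otimes q}|_Y$ has a non-zero section $\tau$ with $\ord_x\tau\ge\ord_xs$.
\end{lemma}

\begin{proof}
Let $k\geq 0$ be the largest integer with $s\in H^0(X,I^k\otimes L)$. The class of $s$ modulo $I^{k+1}$ is a non-zero section
\[
\sigma\in H^0(Y,\Sym^kN^*\otimes L).
\]
Take local parameters $(y,z)$ at $x$ with $Y=\{z=0\}$, and trivialize $L$ near $x$. Then $\sigma=\sum_{|\alpha|=k}a_\alpha(y)z^\alpha$ is the part of the Taylor series of $s$ of degree $k$ in $z$. Hence
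\[
\ord_x\sigma=\min_\alpha\ \ord_x a_\alpha\ge\ord_xs-k .
\]

The power $\sigma^q$ is non-zero, since polynomials over the function field of $Y$ form a domain. In characteristic $0$ we have $\Sym^{qk}(N^*)\cong(\Sym^{qk}N)^*$, so we may view it as a non-zero homomorphism
\[
\sigma^q:\Sym^{qk}N\longrightarrow L^{\otimes q}|_Y .
\]
By \eqref{xi}, the products $\xi_{i_1}\cdots\xi_{i_k}$ generate $\Sym^{qk}N$ on the dense open set $Y\setminus\{x\}$ (for $k=0$ the product is $1$). So one of them has non-zero image $\tau=\sigma^q(\xi_{i_1}\cdots\xi_{i_k})$. Each of the $k$ factors vanishes at $x$, and therefore
\[
\ord_x\tau\ \ge\ q\ord_x\sigma+k\ \ge\ \ord_x\sigma+k\ \ge\ \ord_xs.\qedhere
\]
\end{proof}

\begin{lemma}\label{bound}
If a line bundle $L$ on $X$ has a non-zero section, then $\delta(L)\ge0$ and
\[
h^0(X,L)\le\binom{q\,\delta(L)+n}{n}.
\]
\end{lemma}

\begin{proof}
Let $s$ be any non-zero section and take $\tau$ as in Lemma \ref{transfer}. In the embedding given by $H$, the divisor of $\tau$ has degree $q\,\delta(L)$, and its multiplicity at $x$ is $\ord_x\tau$. By B\'ezout's theorem the multiplicity is at most the degree, so
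\begin{equation}\label{order}
0\le\ord_xs\le q\,\delta(L).
\end{equation}
Thus the linear map sending a section of $L$ to its Taylor polynomial of degree $\le q\,\delta(L)$ at $x$ is injective. The binomial coefficient is the dimension of the space of such polynomials.
\end{proof}

For a linear subspace of $\PP^n$ one can take $q=1$ and $H$ a hyperplane, and the bound is then an equality.

\begin{proof}[Proof of Theorem \ref{main}]
Write $D=\sum\lambda_iD_i$ with distinct prime divisors $D_i$. Since $D|_Y\equiv0$ we have $\delta(D)=0$, so for every divisor $A$ and every $t$,
\[
\delta(\lfloor tD\rfloor+A)=\delta(A)-\sum_i\bigl(t\lambda_i-\lfloor t\lambda_i\rfloor\bigr)\delta(D_i)\le\delta(A)+\sum_i|\delta(D_i)| .
\]
By Lemma \ref{bound}, $h^0(X,\lfloor tD\rfloor+A)$ is bounded in $t$. Hence $\nu(D)=0$.

Now let $D$ be nef. For an ample divisor $B$ we have $h^0(X,aB)\sim a^nB^n/n!$ as $a\to\infty$, so Lemma \ref{bound} gives
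\[
0\le B^n\le (q\,\delta(B))^n .
\]
By homogeneity and continuity this holds for every nef class $B$. Taking $B=H+tD$, for which $\delta(B)=\delta(H)$, we see that the polynomial $(H+tD)^n$ is bounded for $t\ge0$. It is therefore constant, and its linear term gives $D\cdot H^{n-1}=0$. Any irreducible curve $Z\subset X$ is a component of a one-dimensional intersection of $n-1$ members of $|aH|$, for $a$ large. As $D$ is nef, $0\le D\cdot Z\le a^{n-1}D\cdot H^{n-1}=0$. Thus $D\equiv0$.
\end{proof}

\section{Proof of Theorems \ref{cones} and \ref{finite}}

By Lemma \ref{bound}, $\delta$ is non-negative on $\Eff(X)$. We shall describe the face on which it vanishes. For curve classes with a positive Seshadri constant, the description and the compactness argument in its proof are essentially in \cite{Ful21}. Here we obtain it from Lemma \ref{bound} by counting sections, which replaces both the Zariski decomposition and the Albanese argument of \cite{Ott16}. We use the standard fact that $\alpha\cdot H^{n-1}>0$ for every non-zero $\alpha\in\Eff(X)$; see for example \cite[Theorem 1.4]{FL17}.

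\begin{lemma}\label{mobile}
Suppose that $\alpha=\lim\,[E_i]=\lim\,[F_i]$ in $N^1(X)$, where for each $i$ the $\QQ$-divisors $E_i$ and $F_i$ are effective and have no common component. If $\delta(\alpha)=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $M$ be a $\QQ$-divisor with $[M]-\alpha$ ample. For large $i$, both $M-E_i$ and $M-F_i$ are ample. Hence for some $b>0$ the divisor $bM$ is integral and its base locus lies in $\Supp E_i\cap\Supp F_i$, which contains no divisor. Choose non-zero sections $e,f$ of $\O_X(bM)$ whose divisors $E,F$ have no common component. For $j\ge1$, multiplication by $f^j$ gives an injection
\[
\frac{H^0(X,aH)}{e\,H^0(X,aH-E)}\hookrightarrow\frac{H^0(X,aH+jE)}{e\,H^0(X,aH+(j-1)E)} .
\]
For large $a$, the dimension of the left side is the Hilbert polynomial of $E$, with leading term $b\,(M\cdot H^{n-1})\,a^{n-1}/(n-1)!$. Fix an integer $t>0$, let $b$ divide $a$, and sum over $1\le j\le at/b$. This gives
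\[
h^0(X,a(H+tM))\ge \frac{t\,(M\cdot H^{n-1})}{(n-1)!}\,a^n+O(a^{n-1}).
\]
Comparing with Lemma \ref{bound} as $a\to\infty$, we find
\[
nt\,(M\cdot H^{n-1})\le\bigl(q\,\delta(H+tM)\bigr)^n .
\]
Letting $[M]$ tend to $\alpha$ yields $nt\,(\alpha\cdot H^{n-1})\le(q\,\delta(H))^n$ for all $t$. So $\alpha\cdot H^{n-1}\le0$, and since $\alpha$ is pseudoeffective, $\alpha=0$.
\end{proof}

\begin{proposition}\label{face}
The prime divisors $\Gamma$ with $\delta(\Gamma)=0$ are linearly independent in $N^1(X)$, and their classes generate the convex cone $\Eff(X)\cap\ker\delta$.
\end{proposition}

\begin{proof}
These classes are rational, so a linear dependence would give a relation $E\equiv F$ between effective divisors with no common component, not both zero, with $\delta(E)=0$. Lemma \ref{mobile}, applied to constant sequences, gives $E\equiv F\equiv0$. Then $E=F=0$, a contradiction.

The set $K=\{\alpha\in\Eff(X):\alpha\cdot H^{n-1}=1\}$ is compact and convex. It is the convex hull of the closure of the set $S$ of classes $[\Gamma]/(\Gamma\cdot H^{n-1})$, where $\Gamma$ runs over all prime divisors. Since $\delta\ge0$ on $K$, an extreme point $\alpha$ of $K\cap\ker\delta$ is extreme in $K$, and so lies in the closure of $S$. If $\alpha\notin S$, it is a limit of normalized classes of pairwise distinct prime divisors. Applying Lemma \ref{mobile} to the even and odd terms of this sequence gives $\alpha=0$, which is absurd. Thus $\alpha\in S$. The compact convex set $K\cap\ker\delta$ is the convex hull of its extreme points, and the result follows.
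\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
Take $Y=C$, so that $\delta(D)=D\cdot C$. By Theorem \ref{main}, $C$ is positive on all non-zero nef classes, so its class is interior to the dual cone $\NE(X)$.

If $C\cdot\Gamma>0$ for every prime divisor $\Gamma$, Proposition \ref{face} shows that $C$ is positive on $\Eff(X)\setminus\{0\}$. Its class is then interior to the dual of $\Eff(X)$. By the theorem of Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}, this dual is $\ME(X)$, and it is the closure of the convex cone generated by strongly movable curves. A rational interior point of that closure is a positive rational combination of the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Prime divisors disjoint from $Y$ lie in $\ker\delta$, which has dimension $\rho(X)-1$ because $\delta(H)>0$. They are linearly independent by Proposition \ref{face}.
\end{proof}

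\end{document}
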